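\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sk}{\mathcal{E}}
\newcommand{\en}[1]{\|#1\|_{\Omega}}

\begin{document}

\title{Point charges, edges and lightning approximation in $\Rr^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\PP$ be the \emph{dictionary of point charges}: the translates of the Newtonian kernel whose poles lie outside a given domain. Approximation from $\PP$ underlies the method of fundamental solutions. In the plane, poles clustered at the corners of a polygon give the root-exponential convergence of the ``lightning'' solvers of Gopal and Trefethen, who left the three-dimensional case open. In space, rates of nonlinear approximation from $\PP$ were obtained for the ball by Ivanov and Petrushev.

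We determine the rate in the presence of edges. For the equilibrium potential of a polyhedron with largest exterior dihedral angle $\Theta$, the least energy error attainable with $N$ charges has exact order $N^{-\pi/\Theta}$. Neither the positions nor the sizes of the charges are restricted, so no placement of point sources gives lightning convergence. The upper bound follows from a general theorem: on every Lipschitz domain, point charges match each algebraic rate of $N$-term wavelet approximation, with no logarithmic loss. Its proof adapts the budgeting scheme of Erb, Hangelbroek and Ron. The lower bound follows from a Bernstein inequality for point charges. Finally, for convex polyhedra we show that charged \emph{segments} do give lightning convergence, with error $\exp(-cN^{1/4})$.
\end{abstract}

\section{Introduction}

\subsection{The dictionary $\PP$ of point charges}

Let $K\subset\Rr^3$ be the closure of a bounded open set with Lipschitz boundary, let $\Omega:=\Rr^3\setminus K$, and let $\Phi(x):=1/|x|$. Our dictionary is
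$$\PP:=\{\Phi(\cdot-y)\mid y\in K\}.$$
The targets come from the space $\HH$ of real functions that are harmonic in $\Omega$, vanish at infinity, and have finite energy $\en{u}:=\|\nabla u\|_{L_2(\Omega)}$.\footnote{The set $\Omega$ need not be connected. A bounded Lipschitz domain is therefore included: remove it from a large closed ball to obtain $K$, and put $u=0$ outside the ball.} The quantity under study is
$$\sigma_N(u):=\inf\Bigl\{\,\Bigl\|u-\sum_{i=1}^Nc_i\Phi(\cdot-y_i)\Bigr\|_\Omega\ \Big|\ c_i\in\Rr,\ y_i\in K\Bigr\}.$$
It is the best accuracy available to the method of fundamental solutions \cite{FK,CH}, known in electrostatics as the charge simulation method \cite{SSWe}. Density theorems for this method are classical \cite{Bog,Smy}. Much less is known about its rate when the solution is singular on the boundary.

In the plane one can use rational functions. Their rates are governed by Besov regularity (Pekarskii \cite{Pek}), and Newman \cite{New} discovered that they resolve a branch point with error $\exp(-c\sqrt N)$. Gopal and Trefethen \cite{GT1,GT2} built their lightning solvers for polygons on this phenomenon, and left the extension to three dimensions as an open question.

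In higher dimensions, the closest earlier work is that of Ivanov and Petrushev \cite{IP}. They prove direct estimates for $N$-term approximation by point charges on the ball, for harmonic Besov classes and with the error in a Hardy norm. We know of no corresponding theorem for nonsmooth domains in space, and of no lower bound at an edge that allows arbitrary charges.

\subsection{Resolving edges: our main results}

Let $K$ be a polyhedron with Lipschitz boundary and connected complement. Its \emph{equilibrium potential} is the function $u_K\in\HH$ with boundary values $1$. Let $\Theta$ be the largest dihedral angle, measured in $\Omega$. We always have $\pi<\Theta<2\pi$, since a plane that cuts off a vertex of the convex hull meets $K$ in a polygonal set with a convex corner.

\begin{theorem}\label{thm:edge}
With $\lambda:=\pi/\Theta$, there are $0<c<C$, depending only on $K$, such that
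$$c\,N^{-\lambda}\le\sigma_N(u_K)\le C\,N^{-\lambda},\qquad N\ge1 .$$
The lower bound also holds when the error is measured in $L_\infty(\Omega)$.
\end{theorem}

For the cube, the order is $N^{-2/3}$. The lower bound allows nearly coincident charges of enormous size, and hence their limits, which include multipoles of high order. It is local, and applies also to bounded domains with a re-entrant edge (Theorem \ref{thm:lower}).

The upper bound is a case of a theorem for all Lipschitz $K$. Say that $u\in\HH$ belongs to $\CC_\alpha$ if, near $K$, it is the restriction of a function whose $n$th largest wavelet coefficient, normalized in $H^1$, is $O(n^{-\alpha})$. Details are in section \ref{sec:class}. This is the class on which $N$-term wavelet approximation has error $O(N^{1/2-\alpha})$.

\begin{theorem}\label{thm:jackson}
Let $K$ have Lipschitz boundary, and let $\alpha>1/2$. For every $u\in\CC_\alpha$ and $N\ge1$, there is a combination $\T_Nu$ of at most $N$ members of $\PP$ with
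$$\en{u-\T_Nu}\le C\,[u]_\alpha\,N^{\frac12-\alpha},$$
where $C$ depends neither on $u$ nor on $N$.
\end{theorem}

An edge is an anisotropic singularity, and point charges cannot exploit its direction. This suggests the dictionary $\LL$ of \emph{charged segments}, whose members are the elementary functions
$$x\mapsto\int_0^1s^k\,\Phi\bigl(x-(1-s)p-sq\bigr)\dif s,\qquad[p,q]\subset K,\quad k=0,1,2,\dots$$

\begin{theorem}\label{thm:segments}
If $K$ is a convex polyhedron, then for every $N$ there is a combination $v_N$ of at most $N$ members of $\LL$ with
$$\en{u_K-v_N}\le C\exp(-cN^{1/4}).$$
\end{theorem}

For comparison, the established bound for $hp$ finite elements on polyhedra is $\exp(-cN^{1/5})$, \cite{SSW}. We do not claim that the exponent $1/4$ is optimal. We also do not determine the order of $\sigma_N$ inside a convex polyhedron, where no edge is re-entrant.

\subsection{Our method}

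The plan of the upper bound comes from Erb, Hangelbroek and Ron \cite{EHR}, who transferred curvelet rates to Gaussian mixtures, building on \cite{DR,HR}. They replace each term of a sparse expansion by a short sum from the dictionary, choose the length of that sum according to the rank of the coefficient, and show that the normalized errors form a Bessel system. Wavelets are not harmonic, so we first need a different expansion: a sum of potentials of small charge distributions inside $K$, which we call atoms.

{\bf Step I: Individual atoms.} Each distribution is replaced by $m$ point charges with the same leading harmonic moments. The error is of size $\exp(-c\sqrt m)$, and it remains localized.

{\bf Step II: Budgets.} The atom of rank $n$ receives about $\sqrt{N/n}$ charges. Equal budgets would cost a power of $\log N$, and the two bounds in Theorem \ref{thm:edge} would then not meet.

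{\bf The lower bound.} Along a diameter of a charge-free ball, the potential of $N$ charges is an average of rational functions of degree $N$. Each of them is controlled by the values of the potential in the ball. This gives a Bernstein inequality in which the sizes of the charges play no role, and it shows that along much of an edge the potential cannot resolve scales far below $1/N$.

\subsection{Organization}

Section \ref{sec:scheme} describes the scheme and states four lemmas. Section \ref{sec:proofs} deduces Theorems \ref{thm:edge} and \ref{thm:jackson} from them. Step I is carried out in section \ref{sec:individual}, the Bessel property is proved in section \ref{sec:bessel}, and the Bernstein inequality in section \ref{sec:bernstein}. Theorem \ref{thm:segments} is proved in section \ref{sec:segments}. The expansion into atoms is constructed in the appendix.

We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on $K$, on $\alpha$ and on fixed auxiliary functions, but never on $N$.

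\section{The scheme and the main lemmas}\label{sec:scheme}

\subsection{Atoms and molecules}

Two constants $A\ge1$ and $J\ge1$, depending on $K$, are fixed in the appendix. The index set $\QQ$ consists of $J$ copies of the family of dyadic cubes that meet $K$ and have side at most $1$. We write $\ell=\ell_Q$ for the side of $Q\in\QQ$, and $y_Q$ for its center. A compact set $S$ is \emph{admissible} for $Q$ if
$$S\subset B(y_Q,A\ell)\qquad\text{and}\qquad\dist(S,\Omega)\ge\ell/A .$$

\begin{definition}
An \emph{atom} for $Q$ is a potential $\gamma=\Phi*a$, where $a$ is supported in an admissible set, $\|a\|_{L_1}\le\ell^{1/2}$, and, if $\ell<1$, $a$ annihilates the polynomials of degree at most $2$.

A \emph{molecule} for $Q$ is a function $h$ that is harmonic off an admissible set $S$ and satisfies
\begin{equation}\label{eq:molecule}
|h(x)|\le\ell^{-1/2}\bigl(1+|x-y_Q|/\ell\bigr)^{-4}\qquad\text{whenever }\dist(x,S)\ge\ell/(4A).
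\end{equation}
For the finitely many $Q$ with $\ell=1$, the exponent $-4$ is replaced by $-1$.
\end{definition}

\subsection{The smoothness class $\CC_\alpha$}\label{sec:class}

Fix $\alpha>1/2$, an integer $M>3\alpha+4$, and a bounded open neighborhood $O$ of $K$. Take a compactly supported orthonormal wavelet basis of class $C^{M+2}$ whose wavelets annihilate the polynomials of degree less than $M$, \cite{Dau}. We use the levels $j\ge0$, with the scaling functions included in level $0$, and the normalization $\psi_I=2^{j/2}\psi(2^j\cdot-k)$. Then $(\psi_I)_I$ is a Riesz basis of $H^1(\Rr^3)$.

The class $\CC_\alpha$ consists of those $u\in\HH$ that agree on $\Omega\cap O$ with some $g=\sum_Ic_I\psi_I$ whose coefficients, in decreasing order of magnitude, satisfy $|c_n|\le Cn^{-\alpha}$. The infimum of such $C$ is denoted by $[u]_\alpha$. In particular, $u\in\CC_\alpha$ if $g$ can be taken in the Besov space $B^{1+s}_{\tau,\tau}$ with $\alpha=1/\tau=s/3+1/2$; see \cite{DeV}.

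\begin{lemma}[Expansion into atoms]\label{lem:atoms}
Every $u\in\CC_\alpha$ has an expansion $u=\sum_n\omega_n\gamma_n$, convergent in $\en{\cdot}$, in which the $\gamma_n$ are atoms for distinct members of $\QQ$ and $|\omega_n|\lesssim[u]_\alpha n^{-\alpha}$.
\end{lemma}

\subsection{The approximation scheme}

Step I is the content of the next lemma.

\begin{lemma}[Individual approximation]\label{lem:individual}
There are $C,c>0$, depending only on $A$, with the following property. For every atom $\gamma$ for $Q$ and every integer $m\ge0$, there is a combination $G_{\gamma,m}$ of at most $m$ members of $\PP$ such that $C^{-1}e^{c\sqrt m}(\gamma-G_{\gamma,m})$ is a molecule for $Q$.
\end{lemma}

For Step II, we take the expansion of Lemma \ref{lem:atoms} and set
\begin{equation}\label{eq:scheme}
N(n):=\Bigl\lfloor\tfrac12\sqrt{N/n}\Bigr\rfloor,\qquad\T_Nu:=\sum_{n\le N/4}\omega_n\,G_{\gamma_n,N(n)} .
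\end{equation}
Here $N(n)=0$ for $n>N/4$, and $\sum_nN(n)\le N/2$.

\subsection{Two inequalities}

The first inequality is used to add up the individual errors.

\begin{lemma}[Bessel property]\label{lem:bessel}
If $h_Q$ is a molecule for $Q$, for each $Q\in\QQ$, then
$$\Bigl\|\sum_Qb_Qh_Q\Bigr\|_\Omega\le C\,\|(b_Q)\|_{\ell_2},$$
where $C$ does not depend on the choice of the molecules.
\end{lemma}

The second is the source of the lower bound. We write $x^*:=x/|x|^2$. If $e$ is a unit vector, the open ball with diameter $[0,De]$ is $\{x\mid e\cdot x^*>1/D\}$.

\begin{lemma}[Bernstein inequality]\label{lem:bernstein}
Let $B$ be the open ball with diameter $[0,De]$, and let $v=c_0+\sum_{i=1}^Nc_i\Phi(\cdot-y_i)$, with $c_i\in\Rr$ and $y_i\notin\overline B$. Suppose that
\begin{equation}\label{eq:Lambda}
\Lambda\ge\frac1D,\qquad\Lambda\ge\max_i\frac1{|y_i|},\qquad\Lambda\ge\sum_{i=1}^N\Bigl(\frac1D-e\cdot y_i^*\Bigr),
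\end{equation}
and that, for some integer $m\ge0$,
$$|v(x)|+|x|\,|\nabla v(x)|\le(1+\Lambda|x|)^m,\qquad x\in B.$$
Then $|\partial_e^{\,j}v(0)|\le5\cdot3^m\,j!\,(4\Lambda)^j$ for all $j\ge1$.
\end{lemma}

\section{Proofs of Theorems \ref{thm:edge} and \ref{thm:jackson}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:jackson}]
Since $G_{\gamma,0}=0$, we have $u-\T_Nu=\sum_n\omega_n(\gamma_n-G_{\gamma_n,N(n)})$. Lemmas \ref{lem:individual} and \ref{lem:bessel} give
$$\en{u-\T_Nu}^2\lesssim\sum_n|\omega_n|^2e^{-2c\sqrt{N(n)}} .$$
By \eqref{eq:scheme}, $e^{-2c\sqrt{N(n)}}\lesssim(1+N(n))^{-4\alpha}\lesssim\min\{1,(n/N)^{2\alpha}\}$. The sum is therefore at most a constant times
$$[u]_\alpha^2\Bigl(\sum_{n\le N}N^{-2\alpha}+\sum_{n>N}n^{-2\alpha}\Bigr)\lesssim[u]_\alpha^2N^{1-2\alpha}.$$
\end{proof}

\subsection{Polyhedra: the upper bound}\label{sec:upper}

In cylindrical coordinates, the wedge of angle $\vartheta\in(0,2\pi)$ is $W_\vartheta:=\{r>0,\ |\theta|<\vartheta/2\}$. The function $r^{\pi/\vartheta}\cos(\pi\theta/\vartheta)$ is positive and harmonic in $W_\vartheta$, and vanishes on its boundary. We use the following case of the boundary Harnack principle; see \cite{JK}.

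\begin{result}\label{res:bhp}
Let $U_1,U_2$ be positive and harmonic in $W_\vartheta\cap B(0,R)$, and let them vanish continuously on $\partial W_\vartheta\cap B(0,R)$. Then $U_1/U_2$ extends continuously to the closure of $W_\vartheta\cap B(0,R/2)$. Its maximum there is at most $C_\vartheta$ times its minimum.
\end{result}

Let $K$ be as in Theorem \ref{thm:edge}. We show that $u_K\in\CC_\alpha$ for $\alpha:=\lambda+\frac12$. The upper bound then follows from Theorem \ref{thm:jackson}.

Let $\Sk$ be the union of the closed edges. Write $r(x)$ for the distance from $x$ to $\Sk$, and $\rho(x)\ge r(x)$ for the distance to the set of vertices. Since $K$ is a Lipschitz polyhedron, there is $\kappa\in(0,\frac12)$ with two properties: the ball $B(x,\kappa r(x))$ meets at most one face, and for $z\in\Sk$ the set $\Omega$ coincides with a wedge in $B(z,\kappa\rho(z))$.

Put $U:=1-u_K$, so that $0<U<1$ in $\Omega$. Then
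\begin{equation}\label{eq:Ubound}
U\lesssim(r/\rho)^\lambda\qquad\text{in }\Omega .
\end{equation}
This needs proof only where $r(x)/\rho(x)$ is small. There it follows from Result \ref{res:bhp}, applied in $B(z,\kappa\rho(z))$ with $z\in\Sk$ nearest to $x$, because $\pi/\vartheta\ge\lambda$ at every edge.

Next we extend $U$ into $K$. Cover $\Rr^3\setminus\Sk$ by Whitney balls $B_k=B(x_k,\kappa r(x_k)/8)$ of bounded overlap, with a partition of unity satisfying $|\partial^\beta\zeta_k|\lesssim r(x_k)^{-|\beta|}$. Define a harmonic function $U_k$ on $2B_k$ as follows. It is $U$ if $2B_k\subset\Omega$, and $0$ if $2B_k\subset K$. Otherwise $2B_k$ lies in a ball of radius $\kappa r(x_k)/2$ in which $\Omega$ is a half-ball, and $U_k$ is the odd reflection of $U$. The function $\widetilde U:=\sum_k\zeta_kU_k$ equals $U$ in $\Omega$. By \eqref{eq:Ubound} and interior estimates,
$$|\partial^\beta\widetilde U|\lesssim r^{-|\beta|}(r/\rho)^\lambda\qquad\text{off }\Sk,\quad|\beta|\le M .$$

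Let $g:=\zeta\,(1-\widetilde U)$, where $\zeta\in C_c^\infty$ equals $1$ on $O$. For a wavelet $\psi_I$ of scale $\ell$, choose $x_I$ in its support, and put $r_I:=\max\{\ell,r(x_I)\}$ and $\rho_I:=\max\{\ell,\rho(x_I)\}$. The coefficients of $g$ satisfy
$$|c_I|\lesssim\ell^{1/2}\,(\ell/r_I)^M\,(r_I/\rho_I)^\lambda .$$
Indeed, for the term $\zeta\widetilde U$ this follows from the size of $\widetilde U$ when $r_I\lesssim\ell$, and from the vanishing moments otherwise. The smooth term $\zeta$ contributes only $O(\ell^{M+1/2})$.

Group the indices with $c_I\ne0$ according to
$$\rho_I\approx2^{-i},\qquad r_I\approx2^{-i-j},\qquad\ell=2^{-i-j-k},$$
where $j,k\ge0$ and $i$ is bounded below. The points $x_I$ of one group lie in a tube of volume $O(\rho_Ir_I^2)$. So the group has $O(2^{j+3k})$ members, and for each of them $|c_I|\lesssim2^{-i/2-j\alpha-kM}$. Summing first over $j$, we find
$$\#\{I\mid|c_I|>\varepsilon\}\lesssim\sum_{i,k}2^{3k}\bigl(\varepsilon^{-1}2^{-i/2-kM}\bigr)^{1/\alpha}\lesssim\varepsilon^{-1/\alpha},$$
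because $M>3\alpha$. Thus $u_K\in\CC_\alpha$.\qed

\subsection{Re-entrant edges: the lower bound}

By Result \ref{res:bhp}, the next theorem applies to $u_K$, with $u_0=1$, at an interior point of an edge of angle $\Theta$. It therefore completes the proof of Theorem \ref{thm:edge}.

\begin{theorem}\label{thm:lower}
Suppose that $\Omega$ coincides near the origin with $W_\Theta$, where $\pi<\Theta<2\pi$, and put $\lambda=\pi/\Theta$. Let $u\in\HH$ and $u_0\in\Rr$. Assume that the quotient $(u_0-u)/(r^\lambda\cos\lambda\theta)$ extends continuously to $\overline\Omega$ near the origin, and does not vanish at the origin. Then there is $c>0$ such that, for all $N\ge1$, every combination $v$ of $N$ members of $\PP$ satisfies
$$\en{u-v}\ge cN^{-\lambda}\qquad\text{and}\qquad\|u-v\|_{L_\infty(\Omega)}\ge cN^{-\lambda}.$$
\end{theorem}

\begin{proof}
Constants in this proof may depend on $u$. It suffices to treat large $N$. The edge is the $x_3$-axis, and $e=(1,0,0)$ bisects the wedge. Choose $D>0$ so that, on $\overline{B(0,4D)}$, the set $\Omega$ coincides with the wedge and the quotient is continuous and has no zero. Put
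$$\Lambda:=14N/D,\qquad\delta:=\eta/\Lambda,$$
where $\eta\in(0,1]$ will be fixed below. The implied constants do not depend on $\eta$. For $z\in[0,D]$, let $x_z:=(\delta,0,z)$, and let $B_z$ be the ball with diameter $[x_z,x_z+De]$. Since $\Theta>\pi$, every $x\in\overline{B_z}$ satisfies $B(x,\delta)\subset\Omega$ and $\dist(x,\partial\Omega)\gtrsim r\ge\delta$.

\emph{The target.} Since $\lambda<1$, interior estimates give
\begin{equation}\label{eq:gradu}
|\nabla u|\lesssim r^{\lambda-1}\le\delta^{\lambda-1}\qquad\text{on }B_z .
\end{equation}
Let $b_z$ be the value of the quotient at $(0,0,z)$. On $B(x_z,\delta)$, the harmonic function $u_0-u-b_zr^\lambda\cos\lambda\theta$ is $o(\delta^\lambda)$ as $\delta\to0$, uniformly in $z$. As $\lambda(\lambda-1)(\lambda-2)\ne0$, there is $c_1>0$ such that, for large $N$,
\begin{equation}\label{eq:d3u}
|\partial_e^3u(x_z)|\ge c_1\delta^{\lambda-3}.
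\end{equation}

\emph{The choice of $z$.} Let $y_1,\dots,y_N$ be the poles of $v$, let $h:=u-v$, and let $\varepsilon:=\en h$. We may assume that $\varepsilon\le\delta^\lambda$, since otherwise there is nothing to prove. Consider the conditions
\begin{enumerate}
\item[(i)] $|y_i-x_z|\ge D/(8N)$ for all $i$;
\item[(ii)] $\sum_i|e\cdot(y_i-x_z)|\,|y_i-x_z|^{-2}\le4\pi N/D$;
\item[(iii)] $\int_{\Omega\cap\{|x_3-z|<t\}}|\nabla h|^2\le C\varepsilon^2t$ for all $t>0$.
\end{enumerate}
Each of them fails on a set of $z$ of measure at most $D/4$. This is clear for (i). In (ii), the $i$th term is at most $d_i/(d_i^2+(z-y_{i,3})^2)$, where $d_i$ is the distance from $y_i$ to the line $\{x_z\}$, so its integral over $z\in\Rr$ is at most $\pi$. For (iii), with $C$ large, it is the Hardy--Littlewood weak type inequality in the variable $x_3$.

Fix $z\in[0,D]$ satisfying all three conditions. By (i) and (ii), the inequalities \eqref{eq:Lambda} hold when the origin is moved to $x_z$. By (iii) and interior estimates on balls of radius $\delta$,
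\begin{equation}\label{eq:h}
|\nabla h(x)|\lesssim\frac\varepsilon\delta\Bigl(1+\frac{|x-x_z|}\delta\Bigr)^{1/2}\quad(x\in B_z),\qquad|\partial_e^3h(x_z)|\lesssim\frac{\varepsilon}{\delta^{3}} .
\end{equation}

\emph{The approximant.} Combining \eqref{eq:gradu}, \eqref{eq:h} and $\varepsilon\le\delta^\lambda$, we get, for $x\in B_z$,
$$|v(x)-v(x_z)|+|x-x_z|\,|\nabla v(x)|\lesssim\delta^\lambda\Bigl(1+\frac{|x-x_z|}\delta\Bigr)^2\le\delta^\lambda\eta^{-2}\bigl(1+\Lambda|x-x_z|\bigr)^2 .$$
Lemma \ref{lem:bernstein}, applied to $v-v(x_z)$ with $m=2$ and $j=3$, yields
$$|\partial_e^3v(x_z)|\lesssim\delta^\lambda\eta^{-2}\Lambda^3=\eta\,\delta^{\lambda-3}.$$
Now fix $\eta$ so small that this bound is at most $\frac12c_1\delta^{\lambda-3}$. Then \eqref{eq:d3u} gives $|\partial_e^3h(x_z)|\ge\frac12c_1\delta^{\lambda-3}$, and \eqref{eq:h} gives $\varepsilon\gtrsim\delta^\lambda$. This is the first claim.

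For the second, take $\varepsilon:=\|h\|_{L_\infty(\Omega)}$. Then \eqref{eq:h} follows directly from interior estimates, and the rest is unchanged.
\end{proof}

\section{Individual atom approximation}\label{sec:individual}

We use the multipole expansion
\begin{equation}\label{eq:multipole}
\frac1{|x-y|}=\sum_{l=0}^\infty\frac{|y-z|^l}{|x-z|^{l+1}}\,P_l(\cos\phi),\qquad|y-z|<|x-z|,
\end{equation}
in which $P_l$ is the Legendre polynomial and $\phi$ is the angle between $x-z$ and $y-z$. The $l$th term is a harmonic polynomial of degree $l$ in $y$, and $|P_l(\cos\phi)|\le1$.

\begin{proof}[Proof of Lemma \ref{lem:individual}]
Let $\gamma=\Phi*a$, with $a$ supported in the admissible set $S$, and let $\dist(x,S)\ge\ell/(4A)$.

First, $|\gamma(x)|\lesssim\ell^{1/2}/(\ell+|x-y_Q|)$. If $\ell<1$ and $|x-y_Q|\ge2A\ell$, we use \eqref{eq:multipole} with $z=y_Q$. The terms with $l\le2$ drop out, and $|\gamma(x)|\lesssim\ell^{7/2}|x-y_Q|^{-4}$. So $\gamma$ is a bounded multiple of a molecule, and for bounded $m$ we can take $G_{\gamma,m}=0$.

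For larger $m$, put $d:=\ell/(8A)$. Split $a(y)\dif y$ into at most $L=L(A)$ measures, each of one sign and each carried by a compact subset of $S$ of diameter at most $d$. Let $k:=\lfloor\sqrt{m/L}\rfloor$; we may assume $k\ge3$. The harmonic polynomials of degree less than $k$ form a space of dimension $k^2$ that contains the constants. By Carath\'eodory's theorem (Tchakaloff's argument \cite{Tch}), each of our measures $\nu$ has the same integrals on this space as a measure $\nu'$ of the same sign, carried by at most $k^2$ points of $\supp\nu$. In particular $\|\nu'\|=\|\nu\|$.

Take $z\in\supp\nu$. Then $|x-z|\ge2d$, and \eqref{eq:multipole} gives
$$|\Phi*(\nu-\nu')(x)|\le2\|\nu\|\sum_{l\ge k}\frac{d^l}{|x-z|^{l+1}}\le\frac{2^{5-k}\|\nu\|}{d}\Bigl(\frac d{|x-z|}\Bigr)^4 .$$
Moreover, $d/|x-z|\lesssim(1+|x-y_Q|/\ell)^{-1}$, and the masses $\|\nu\|$ add up to at most $\ell^{1/2}$. The sum $G_{\gamma,m}$ of the potentials $\Phi*\nu'$ uses at most $Lk^2\le m$ charges and has the required property.
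\end{proof}

\section{The Bessel property}\label{sec:bessel}

In \cite{EHR} the Bessel property is proved in the frequency domain. Our molecules are isotropic, and the usual almost orthogonality argument in space suffices.

\begin{proof}[Proof of Lemma \ref{lem:bessel}]
A molecule with $\ell=1$ satisfies $|\nabla h_Q(x)|\lesssim(1+|x|)^{-2}$ in $\Omega$, and so has bounded energy. There are finitely many such $Q$, and we may omit them.

For each remaining $Q$, let $S_Q$ be the admissible set of $h_Q$. Multiply $h_Q$ by a smooth cut-off at scale $\ell$ that vanishes where $\dist(x,S_Q)\le\ell/(2A)$ and equals $1$ where $\dist(x,S_Q)\ge\ell/A$. The product $H_Q$ is smooth on $\Rr^3$ and equals $h_Q$ on $\Omega$. It obeys the bound \eqref{eq:molecule} everywhere. By interior estimates, $|\Delta H_Q|\lesssim\ell^{-5/2}$, and $\Delta H_Q$ vanishes outside $B(y_Q,2A\ell)$.

Let $\Gamma_{QQ'}:=\int_{\Rr^3}\nabla H_Q\cdot\nabla H_{Q'}$. If $Q'$ has side $\ell'\le\ell$, integration by parts gives
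$$|\Gamma_{QQ'}|\lesssim\ell^{-5/2}\int_{B(y_Q,2A\ell)}|H_{Q'}|\lesssim\Bigl(\frac{\ell'}\ell\Bigr)^{5/2}\Bigl(1+\frac{|y_Q-y_{Q'}|}\ell\Bigr)^{-4}.$$
The last factor has sum $O((\ell/\ell')^3)$ over the $Q'$ of side $\ell'$, and sum $O(1)$ over the $Q$ of side $\ell$. Hence, for each $Q$ and with $\ell'$ running over dyadic numbers,
$$\sum_{Q'}|\Gamma_{QQ'}|\,\ell_{Q'}^{3/2}\lesssim\ell_Q^{3/2}\sum_{\ell'}\min\Bigl\{\frac{\ell'}{\ell_Q},\frac{\ell_Q}{\ell'}\Bigr\}\lesssim\ell_Q^{3/2}.$$
By Schur's test, the symmetric matrix $\Gamma$ is bounded on $\ell_2$. The lemma follows, since $\en{\sum b_Qh_Q}^2\le\sum b_Qb_{Q'}\Gamma_{QQ'}$.
\end{proof}

\section{The Bernstein inequality}\label{sec:bernstein}

The proof combines two classical devices. One is Whittaker's representation of a harmonic function as an average of holomorphic functions \cite{Whi}, which we use after a Kelvin transform. The other is the Blaschke product argument behind the Bernstein inequalities for rational functions \cite[Chapter 7]{BE}. Below, $\mathrm i$ is the imaginary unit.

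\begin{proof}[Proof of Lemma \ref{lem:bernstein}]
Put $q_0:=c_0$, $y_0^*:=0$, and $q_i:=c_i/|y_i|$ for $i\ge1$. The Kelvin transform of $v$ is
$$V(x):=|x|^{-1}v(x^*)=\sum_{i=0}^N\frac{q_i}{|x-y_i^*|}.$$
In the half-space $e\cdot x>1/D$, which is the image of $B$, the hypothesis gives
\begin{equation}\label{eq:gradV}
|\nabla V(x)|\le|x|^{-2}\bigl(|v(x^*)|+|x^*|\,|\nabla v(x^*)|\bigr)\le|x|^{-2}\bigl(1+\Lambda/|x|\bigr)^m .
\end{equation}

\emph{Reduction to rational functions.} Complete $e$ to an orthonormal basis $e,e',e''$, and put
$$w_i:=(e+\mathrm ie')\cdot y_i^*,\qquad f(w):=w\sum_{i=0}^N\frac{q_i}{w-w_i}.$$
Let $w=a+\mathrm ib$ with $a>1/D$. Since $\int_\Rr(t^2+s^2)^{-3/2}\dif s=2/t^2$, we have
$$\int_\Rr(\partial_e-\mathrm i\partial_{e'})V(ae+be'+se'')\dif s=-2\sum_{i=0}^Nq_i\frac{\overline{w-w_i}}{|w-w_i|^2}=-\frac{2f(w)}w .$$
On the line of integration, $|x|^2=|w|^2+s^2$. So \eqref{eq:gradV} implies
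\begin{equation}\label{eq:f}
|f(w)|\le\frac\pi2\Bigl(1+\frac\Lambda{|w|}\Bigr)^m,\qquad\re w>1/D .
\end{equation}

\emph{Crossing the line $\re w=1/D$.} For $i\ge1$, the number $p_i:=1/D-\re w_i$ is positive, because $y_i\notin\overline B$. By \eqref{eq:Lambda}, $|w_i|\le\Lambda$ and $\sum_ip_i\le\Lambda$. The poles of $f$ are simple and lie among $w_1,\dots,w_N$. Therefore
$$F(w):=f(w)\Bigl(\frac w{w-2\Lambda}\Bigr)^m\prod_{i=1}^N\frac{w-w_i}{w-w_i-2p_i}$$
is a rational function with no pole in $\re w\le1/D$ or at infinity. On the line $\re w=1/D$, the product is unimodular and $|w-2\Lambda|\ge\max\{\Lambda,|w|\}$. By \eqref{eq:f} and the maximum principle, $|F|\le\frac\pi22^m$ throughout $\re w\le1/D$.

If $|w|=4\Lambda$ and $\re w\le1/D$, it follows that
$$|f(w)|\le\frac\pi2\,2^m\Bigl(\frac32\Bigr)^m\prod_{i=1}^N\Bigl(1+\frac{2p_i}{3\Lambda}\Bigr)\le5\cdot3^m .$$
By \eqref{eq:f}, the same bound holds on the rest of the circle $|w|=4\Lambda$. For $|w|>\Lambda$, the coefficient of $w^{-j}$ in the Laurent series of $f$ is $\sum_iq_iw_i^j$. Cauchy's estimate gives
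\begin{equation}\label{eq:powersum}
\Bigl|\sum_{i=1}^Nq_i\bigl((e+\mathrm ie')\cdot y_i^*\bigr)^j\Bigr|\le5\cdot3^m(4\Lambda)^j,\qquad j\ge1 .
\end{equation}

\emph{Averaging.} By Laplace's integral for $P_j$, the mean of $((e+\mathrm ie')\cdot y)^j$ over the unit vectors $e'\perp e$ is $|y|^jP_j(e\cdot y/|y|)$. On the other hand, \eqref{eq:multipole} shows that
$$\frac{\partial_e^{\,j}v(0)}{j!}=\sum_{i=1}^Nq_i\,|y_i^*|^jP_j\bigl(e\cdot y_i^*/|y_i^*|\bigr).$$
So $\partial_e^{\,j}v(0)/j!$ is the mean over $e'$ of the sum in \eqref{eq:powersum}, and the lemma is proved.
\end{proof}

\section{Approximation by charged segments}\label{sec:segments}

Let $K$ be a convex polyhedron with the origin in its interior, and let $U=1-u_K$. We write $u_K$ as a layer potential on triangles that join the edges to the origin, and then discretize. The triangles resemble the skeleton in Gustafsson's work on mother bodies \cite{Gus}, and they play the role of the slits in \cite{GT1}. Since $\Omega$ is a Lipschitz domain, $U\lesssim\dist(\cdot,K)^a$ for some $a\in(0,1)$.

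\subsection{A representation by interior layers}

For a face $F$, let $x^F$ be the mirror image of $x$ in the plane of $F$. The pyramids $\operatorname{conv}(F\cup\{0\})$ tile $K$. By convexity, $x^F\in\Omega$ for $x$ in the interior of the pyramid over $F$, and there we put $\tilde u(x):=1+U(x^F)$. In $\Omega$ we put $\tilde u:=u_K$. By the reflection principle, $\tilde u$ is harmonic off the triangles $\operatorname{conv}(E\cup\{0\})$, where $E=[p,q]$ runs over the edges. We parametrize such a triangle by
$$y(t,s):=(1-t)\bigl((1-s)p+sq\bigr),\qquad0\le t,s\le1 .$$
Convexity gives $\dist(y,\Omega)\gtrsim t$, and $\dist(y^F,K)\approx t$ for the two faces $F\supset E$.

By Green's formula, $\Delta\tilde u$ is, away from $\Sk$, a sum of single and double layers on the triangles. Their densities are the jumps of the normal derivative of $\tilde u$ and of $\tilde u$, and are $O(t^{a-1})$ and $O(t^a)$ respectively. The set $\Sk$ contributes nothing further. Indeed, $|\tilde u-1|\lesssim r^a$ near $\Sk$, so when a test function is cut off smoothly to $\{r<\varepsilon\}$, its pairings with $\Delta\tilde u$ and with the layers are both $O(\varepsilon^a)$. Since $\tilde u=-\frac1{4\pi}\Phi*\Delta\tilde u$, the function $u_K$ is a sum, over the edges, of integrals
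\begin{equation}\label{eq:layers}
\int_0^1\Psi(t)\dif t,\qquad\Psi(t):=\int_0^1\Bigl(g_0(t,s)\,\Phi\bigl(\cdot-y(t,s)\bigr)+g_1(t,s)\,\partial_\nu\Phi\bigl(\cdot-y(t,s)\bigr)\Bigr)\dif s .
\end{equation}
Here $\nu$ is the normal of the triangle. Up to the factor $1-t$, the density $g_0$ is a fixed linear combination of first derivatives of $U$ at the two points $y^F$, and $g_1$ is a fixed combination of values of $U$ there. In particular, $|g_0|\lesssim t^{a-1}$ and $|g_1|\lesssim t^a$.

The next lemma is a simple case of the anisotropic analytic regularity studied in \cite{CDN}.

\begin{lemma}\label{lem:analytic}
Let $\bar s:=\min\{s,1-s\}$. There is $c>0$ such that, for $k=0,1$, the function $g_k(\cdot,s)$ extends holomorphically to the disc of radius $ct$ about $t$, and $g_k(t,\cdot)$ extends to the disc of radius $c(t+\bar s)$ about $s$. Both extensions are $O(1/t)$.
\end{lemma}

\begin{proof}
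The function $U$ is harmonic and bounded by $1$ in a ball of radius comparable to $t$ about $y^F$. This gives the claim in $t$, and also the claim in $s$ unless $t/\bar s$ is small.

If $t/\bar s$ is small, then $y^F\in B(z,R)$, where $z=y(0,s)\in E$, $R\approx\bar s$, and $\Omega$ coincides with a wedge in $B(z,4R)$. Let $\partial$ be the derivative along $E$. By difference quotients, each $\partial^jU$ is locally in $H^1$ up to the faces in $B(z,4R)$, and vanishes on them. Caccioppoli's inequality, applied $j$ times on concentric balls whose radii decrease by $R/j$, gives
$$\|\partial^jU\|_{L_2(\Omega\cap B(z,3R))}\lesssim(Cj/R)^jR^{3/2}.$$
The extension of $|\partial^jU|$ by zero is subharmonic, so $|\partial^jU|\lesssim(Cj/R)^j$ on $\Omega\cap B(z,2R)$. By the interior estimate, $|\nabla\partial^jU(y^F)|\lesssim t^{-1}(Cj/R)^j$. As $s$ varies, $y^F$ moves parallel to $E$, and the Taylor series in $s$ gives the extension.
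\end{proof}

\subsection{Proof of Theorem \ref{thm:segments}}

Fix an integer $L\ge2$. We modify \eqref{eq:layers} in three steps.

\emph{Truncation.} For $x\in\Omega$ we have $|x-y(t,s)|\gtrsim t+|x-y(0,s)|$. Hence
$$|\nabla\Psi(t)(x)|\lesssim t^{a-1}\int_0^1\bigl(t+|x-y(0,s)|\bigr)^{-2}\dif s .$$
The integral is $O(1/(t+\dist(x,E)))$, and it is $O(|x|^{-2})$ at infinity. Therefore $\en{\Psi(t)}\lesssim t^{a-1}\sqrt{\log(2/t)}$. Discarding $t<2^{-L}$ costs $O(2^{-aL}\sqrt L)$.

\emph{Quadrature across the edge.} For $x\in\Omega$, the kernels in \eqref{eq:layers} extend holomorphically in the first parameter to a disc of radius $ct$ about $t$. By Lemma \ref{lem:analytic}, so does $\nabla\Psi$, as a function with values in $L_2(\Omega)$, and its norm there is $O(t^{-3})$. On each interval $[2^{-l},2^{-l+1}]$, $1\le l\le L$, apply the Gauss rule with $bL$ nodes. The total error is $O(2^{3L}e^{-c'bL})$. This is $O(2^{-L})$ for a large fixed integer $b$.

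\emph{Polynomials along the edge.} Divide $[0,1]$ at the points $2^{-l}$ and $1-2^{-l}$, $1\le l\le L$. Let $t\ge2^{-L}$ be a quadrature node. Each subinterval has length $O(t+\bar s)$ at each of its points $s$. By Lemma \ref{lem:analytic}, on each subinterval $g_k(t,\cdot)$ is within $O(t^{-1}e^{-c'bL})$ of a polynomial of degree less than $bL$. We replace the densities by these polynomials. The quadrature weights are positive and sum to at most $1$, so the cost is again $O(2^{3L}e^{-c'bL})$.

Finally, replace $\partial_\nu$ by a difference quotient with a step so small that the shifted segments stay in $K$ and the error is below $2^{-L}$. There are $O(L^2)$ nodes, $O(L)$ subintervals for each node, and $O(L)$ monomials for each subinterval. We obtain a combination of $O(L^4)$ members of $\LL$ with error $O(2^{-aL}\sqrt L)$, which proves the theorem.\qed

\appendix

\section{Appendix: Atoms}

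We prove Lemma \ref{lem:atoms} by means of a reproducing formula supported in a cone, an idea taken from Rychkov \cite{Ryc}.

Let $g=\sum_Ic_I\psi_I$ agree with $u$ on $\Omega\cap O$, and suppose that $|c_n|\le C_0n^{-\alpha}$. Let $\tilde u$ equal $g$ on $O$ and $u$ on $\Omega$. The distribution $\mu:=-\Delta\tilde u/(4\pi)$ lies in $H^{-1}$ and is supported in $K$. By Liouville's theorem, $\tilde u=\Phi*\mu$.

Since the boundary is Lipschitz, there are open sets $O_1,\dots,O_J\subset O$ covering $K$, open convex cones $\Gamma_i$ with vertex $0$, and $h>0$, such that
\begin{equation}\label{eq:cone}
(K\cap O_i)+\bigl(\Gamma_i\cap B(0,h)\bigr)\subset K .
\end{equation}
Take $\chi_i\in C_c^\infty(O_i)$ with $\sum_i\chi_i=1$ near $K$. Then $\mu=\sum_i\mu_i$, where $\mu_i:=\chi_i\mu=-\chi_i\Delta g/(4\pi)$. We treat one index $i$, using the $i$th copy of the dyadic cubes.

\subsubsection*{The reproducing formula}
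Choose $\varphi\in C_c^\infty(\Gamma_i\cap B(0,h/4))$ with integral $1$ and with vanishing moments of orders $1,\dots,M-1$. This is possible because the monomials are linearly independent on any open set. Let $\varphi_j:=2^{3j}\varphi(2^j\cdot)$. Define $p_0:=\varphi$, $q_0:=3\varphi-2\varphi*\varphi$, and, for $j\ge1$,
$$p_j:=\varphi_j-\varphi_{j-1},\qquad q_j:=3(\varphi_j+\varphi_{j-1})-2(\varphi_j*\varphi_j+\varphi_j*\varphi_{j-1}+\varphi_{j-1}*\varphi_{j-1}).$$
Since $\int\varphi(x)e^{-\mathrm ix\cdot\xi}\dif x=1+O(|\xi|^M)$, both $p_j$ and $q_j$, $j\ge1$, annihilate the polynomials of degree less than $M$. The sum $\sum_{j\le k}q_j*p_j$ telescopes to the approximate identity $3\varphi_k*\varphi_k-2\varphi_k*\varphi_k*\varphi_k$. Hence, in $H^{-1}$,
$$\mu_i=\sum_{j\ge0}\ \sum_{\ell_Q=2^{-j}}f_Q,\qquad f_Q:=q_j*\bigl(\mathbf 1_Q\,(p_j*\mu_i)\bigr).$$

The set $\supp p_j+\supp q_j$ lies in $\Gamma_i\cap B(0,h)$, at distance $\gtrsim2^{-j}$ from the complement. By \eqref{eq:cone}, $\supp f_Q$ is admissible for $Q$, for a suitable $A$. Also, only cubes that meet $K$ contribute. Put $\omega_Q:=\ell^{-1/2}\|f_Q\|_{L_1}$. If $\omega_Q\ne0$, then $\gamma_Q:=\Phi*f_Q/\omega_Q$ is an atom. All supports lie in $K$, so the potentials converge in energy: $\Phi*\mu_i=\sum_Q\omega_Q\gamma_Q$.

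\subsubsection*{The coefficients}
We have $\omega_Q\lesssim\ell^{5/2}\sup_Q|p_j*\mu_i|$. If $\psi_I$ has level $j'$, then
$$2^{-5j/2}\,\|p_j*(\chi_i\Delta\psi_I)\|_\infty\lesssim2^{-M|j-j'|}.$$
For $j>j'$, this follows from the moments of $p_j$, since the derivatives of order $M$ of $\chi_i\Delta\psi_I$ are $O(2^{j'(M+5/2)})$. For $j'>j$, it follows from the moments of $\psi_I$, since $\|\psi_I\|_{L_1}\lesssim2^{-5j'/2}$ and the derivatives of order $M$ of $\Delta(\chi_i\,p_j(y-\cdot))$ are $O(2^{j(M+5)})$. For $j=j'$ it is immediate.

Let $\mathcal N_k(Q)$ be the set of indices $I$ with $|j-j'|=k$ for which $\supp\psi_I+\supp p_j$ meets $Q$. Then
$$\omega_Q\lesssim\sum_{k\ge0}2^{-Mk}\sum_{I\in\mathcal N_k(Q)}|c_I| .$$
Each $\mathcal N_k(Q)$ has $O(2^{3k})$ elements, and each $I$ belongs to $\mathcal N_k(Q)$ for $O(2^{3k})$ cubes $Q$. If $\omega_Q>\varepsilon$, there are therefore $k$ and $I\in\mathcal N_k(Q)$ with $|c_I|\gtrsim\varepsilon2^{(M-4)k}$. Since $M-4>3\alpha$,
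$$\#\{Q\mid\omega_Q>\varepsilon\}\lesssim\sum_{k\ge0}2^{3k}\Bigl(\frac{C_0}{\varepsilon\,2^{(M-4)k}}\Bigr)^{1/\alpha}\lesssim\Bigl(\frac{C_0}\varepsilon\Bigr)^{1/\alpha}.$$
After summing over $i$, the decreasing rearrangement satisfies $\omega_n\lesssim C_0n^{-\alpha}$. Atoms are bounded multiples of molecules and $(\omega_n)\in\ell_2$, so by Lemma \ref{lem:bessel} the series converges in any order. This proves Lemma \ref{lem:atoms}.\qed

\end{document}
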